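\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\omax}{\otimes_{\max}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}

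\begin{document}
\title[Bernoulli shifts with and without the UCT]{Equivariant $KK$-triviality of Bernoulli shifts with and without the UCT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kranz and Nishikawa determined the $C^*$-algebras in the UCT class whose Bernoulli shifts by finite groups are all equivariantly $KK$-trivial, and showed that the flip decides the question. We prove a version of their theorem for arbitrary separable $C^*$-algebras, with the cyclic shifts of all prime orders in place of the flip. We also show that the UCT cannot be deleted from the original statement. There is an algebra with vanishing $K$-theory and $KK$-contractible tensor square, none of whose cyclic shifts of prime order is equivariantly $KK$-trivial. Within the UCT class, we characterize triviality for each individual permutation action.
\end{abstract}

\maketitle
\tableofcontents

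\section{Introduction}

A finite group $G$ acting on a finite set $Z$ permutes the factors of the tensor power $A^{\otimes Z}$ of any $C^*$-algebra $A$. These \emph{Bernoulli shifts} are the building blocks in $K$-theory computations for wreath products and for Bernoulli crossed products by infinite groups \cite{CEKN}. Their equivariant $K$-theory is hard to compute even for cyclic groups \cite{Izumi,Bunke}, so one would like to know when $KK$-theory does not see the action at all.

We write $\simeq$ for $KK$-equivalence and $\simeq_G$ for $KK^G$-equivalence. A $G$-$C^*$-algebra is \emph{$KK^G$-trivial} if it is $KK^G$-equivalent to an algebra with trivial action. For a supernatural number $\fn$, let $\Q_\fn$ be the group of rationals whose denominator divides $\fn$. Let $\cL$ be the class of separable $C^*$-algebras that satisfy the UCT and for which $(K_0,K_1)$ is isomorphic to
\[(0,\Q_\fm/\Z)\qquad\text{or}\qquad(\Q_\fn,\Q_\fm/\Z),\]
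where $\fm$ divides $\fn$ and both are of infinite type, meaning that all exponents are $0$ or $\infty$. The main theorem of Kranz--Nishikawa \cite[Theorem A]{KN} includes the equivalence of the following conditions, for separable $A$ \emph{satisfying the UCT}:
\begin{enumerate}
\item[(K1)] $A\in\cL$;
\item[(K2)] the flip $\sigma_{A,A}$ is the identity in $KK(A\otimes A,A\otimes A)$, and $K_*(A)\cong K_*(A\otimes A)$;
\item[(K3)] the flip action on $A^{\otimes C_2}$ is $KK^{C_2}$-trivial;
\item[(K4)] $A^{\otimes Z}\simeq_G A$ for all finite groups $G$ and non-empty finite $G$-sets $Z$.
\end{enumerate}
Here and below, $A$ itself carries the trivial action.

Our first result characterizes (K4) with no UCT or nuclearity assumption.

\begin{introtheorem}[Theorem \ref{thm-primes}]\label{thmA}
A separable $C^*$-algebra $A$ satisfies {\rm(K4)} if and only if $A^{\otimes C_p}\simeq_{C_p}A$ for every prime $p$.

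More precisely, suppose that $A\otimes A\simeq A$ and that $\sigma_{A,A}$ is the identity in $KK$. For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item $A^{\otimes G}\simeq_G A$;
\item $A^{\otimes C_p}\simeq_{C_p}A$ for every prime $p$ dividing $|G|$;
\item $A^{\otimes Z}\simeq_G A$ for every non-empty finite $G$-set $Z$.
\end{enumerate}
In this case, $K_*(A^{\otimes Z}\rtimes G)\cong K_*(A)\otimes R_\C(G)$ as modules over the representation ring $R_\C(G)$.
\end{introtheorem}

The second part applies to every strongly self-absorbing $C^*$-algebra, by \cite{DW,Winter}. The proof in \cite{KN} uses explicit models for the algebras in $\cL$, which supply a morphism comparing the two actions. In general there is no such morphism to start from, so detection theorems such as \cite{AK} do not suffice. We show that the equivalences over subgroups have a unique normalization, and then glue them by Brauer induction. The gluing follows the method of Dress \cite{Dress}; see \cite{DellAmbrogio} for Mackey functors in $KK^G$.

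Under the UCT, the flip in (K3) can be replaced by any non-trivial permutation action. The only new phenomenon is a shift of degree. We write $SA=C_0(\R)\otimes A$.

\begin{introtheorem}[Theorem \ref{thm-single}]\label{thmB}
Let $A$ be separable and satisfy the UCT, and let a finite group $G$ act non-trivially on a finite set $Z$. Then $A^{\otimes Z}$ is $KK^G$-trivial if and only if $A\simeq A_0\oplus SA_1$, where $A_0\oplus A_1\in\cL$ and $A_1\otimes C_0(\R^Z)$ is $KK^G$-trivial. In particular:
\begin{enumerate}
\item If some element of $G$ acts as an odd permutation, then $A^{\otimes Z}$ is $KK^G$-trivial if and only if $A\in\cL$.
\item If $|G|$ is odd, or more generally if the representation $\R^Z$ is spin$^c$, then $A^{\otimes Z}$ is $KK^G$-trivial if and only if $K_0(A)\oplus K_1(A)$ is isomorphic, as an ungraded group, to the $K$-theory of an algebra in $\cL$.
\end{enumerate}
\end{introtheorem}

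The first step of the proof extends to arbitrary permutations the restrictions on $K$-theory that Tikuisis and Enders--Schemaitat--Tikuisis derived from a trivial flip \cite{Tikuisis,EST}.

It is natural to ask whether the implication (K2)$\Rightarrow$(K3) holds for all separable $C^*$-algebras. It would say that non-equivariant information suffices to trivialize the flip action. The answer is negative.

\begin{introtheorem}[Theorem \ref{thm-counter}]\label{thmC}
There is a separable $C^*$-algebra $A$ with $K_*(A)=0$ and $A\otimes A\simeq0$ such that
\[K_0(A^{\otimes C_p}\rtimes C_p)\otimes\Q\neq0\quad\text{for every prime }p.\]
Thus $A$ satisfies {\rm(K2)} and has the $K$-groups required in {\rm(K1)}, but it satisfies neither {\rm(K3)} nor {\rm(K4)}.
\end{introtheorem}

The use of property (T) to obstruct exactness and K\"unneth formulas goes back to Skandalis and Wassermann \cite{Skandalis,Wassermann}. Our starting algebra is a double mapping cone as in \cite{Uuye}, analysed by the method of \cite{HLS} and \cite[Appendix]{Ozawa}. The main difficulty is to kill its tensor square without killing the equivariant classes. We do this with two sequences of matrix representations, which a Kazhdan projection can compare with each other, but which no class in the tensor power of a single sequence can tell apart. They are found by counting, in the spirit of the non-separability arguments of \cite{JP,Ozawa}.

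The algebra in Theorem \ref{thmC} does not satisfy $A\otimes A\simeq A$. We do not know whether the hypotheses $A\otimes A\simeq A$ and $\sigma_{A,A}=1$ in $KK$ force the conditions of Theorem \ref{thmA}, even for strongly self-absorbing $A$. By \cite{KN}, a nuclear counterexample would refute the UCT.

\section{$KK$-theory of Bernoulli shifts without the UCT}

All $C^*$-algebras are separable, apart from products that serve as ambient algebras. The symbol $\otimes$ denotes the minimal tensor product, and $G$-sets are finite and non-empty. We write Kasparov products as compositions and use the triangulated structure of \cite{MN}. If $B$ is $KK^G$-trivial, then $B$ is $KK^G$-equivalent to its underlying algebra with the trivial action, and every $g\in G$ acts as the identity in $KK(B,B)$.

\begin{theorem}[{\cite[Theorem 2.1]{Izumi}, \cite[Lemma 2.4]{CEKN}, \cite[Theorem 2.17]{Bunke}}]\label{thm-norm}
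Let $G$ be a finite group. For a $G$-set $Z$, the functor $A\mapsto A^{\otimes Z}$ descends to a functor $KK\to KK^G$. For a subgroup $H$, multiplicative induction $N_H^G(B)=B^{\otimes G/H}$ descends to a functor $KK^H\to KK^G$.
\end{theorem}

\begin{definition}
An object $X$ of a symmetric monoidal category is \emph{symmetrically idempotent} if $X\otimes X\cong X$ and the flip of $X\otimes X$ is the identity.
\end{definition}

\begin{lemma}\label{lem-rigid}
Let $X$ and $Y$ be isomorphic symmetrically idempotent objects. Fix isomorphisms $\mu_X\colon X\otimes X\to X$ and $\mu_Y\colon Y\otimes Y\to Y$. There is exactly one isomorphism $\phi\colon X\to Y$ that is \emph{multiplicative}, meaning that $\phi\mu_X=\mu_Y(\phi\otimes\phi)$.
\end{lemma}

\begin{proof}
We may assume that $X=Y$. Write $\mu_Y=\mu$ and $\mu_X=u\mu$ with $u\in\Aut(Y)$. Define a group endomorphism of $\Aut(Y)$ by $\tau(v)=\mu(v\otimes1)\mu^{-1}$. Since the flip is trivial, $v\otimes1=1\otimes v$, and hence $v\otimes1\otimes1=1\otimes1\otimes v$. Conjugating the last equation by $\mu\otimes1$ gives
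\[\tau(v)\otimes1=1\otimes v=v\otimes1.\]
Therefore $\tau\circ\tau=\tau$.

An automorphism $v$ is multiplicative if and only if $vu=\tau(v)^2$. Applying $\tau$ to this equation gives $\tau(v)=\tau(u)$, so $v=\tau(u)^2u^{-1}$. Conversely, this $v$ satisfies $\tau(v)=\tau(u)$ and thus solves the equation.
\end{proof}

\begin{proposition}\label{prop-descent}
Let $G$ be a finite group, and let $X,Y$ be symmetrically idempotent in $KK^G$. If $X\simeq_E Y$ for every nilpotent subgroup $E$, then $X\simeq_G Y$.
\end{proposition}

\begin{proof}
By Brauer's theorem \cite[Chapter 10]{Serre}, we can write $1=\sum_i\Ind_{E_i}^G\chi_i$ with $E_i$ nilpotent and $\chi_i\in R_\C(E_i)$. Put $W=\bigsqcup_iG/E_i$ and let $\iota\colon\C\to C(W)$ be the unit. The algebra $C(W)$ acts equivariantly on the graded space $\bigoplus_i\Ind_{E_i}^G\chi_i$. This defines $r\in KK^G(C(W),\C)$ with $r\iota=1$.

Fix $KK^G$-equivalences $\mu_X$ and $\mu_Y$ as in Lemma \ref{lem-rigid}. For $w\in W$, let $\phi_w\in KK^{G_w}(X,Y)$ be the multiplicative equivalence for their restrictions to the stabilizer $G_w$. By uniqueness, conjugation by $g$ carries $\phi_w$ to $\phi_{gw}$. Also by uniqueness, $\phi_w$ and $\phi_{w'}$ agree over $G_w\cap G_{w'}$.

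For any $G$-set $W'$, the adjunction between restriction and induction identifies $KK^G(X,C(W')\otimes Y)$ with the conjugation invariant families of elements of $KK^{G_w}(X,Y)$, $w\in W'$. Taking $W'=W$, we obtain a class $\Phi\in KK^G(X,C(W)\otimes Y)$ with components $\phi_w$. Taking $W'=W\times W$, we see that
\[(\iota\otimes1_{C(W)}\otimes1_Y)\Phi=(1_{C(W)}\otimes\iota\otimes1_Y)\Phi.\]
Put $\phi=(r\otimes1_Y)\Phi\in KK^G(X,Y)$. Then
\[(\iota\otimes1_Y)\phi=(r\otimes1\otimes1)(1\otimes\iota\otimes1)\Phi=(r\otimes1\otimes1)(\iota\otimes1\otimes1)\Phi=\Phi.\]
So $\phi$ restricts to $\phi_w$ for each $w$. Hence $1_{C(W)}\otimes\phi$ is a sum of morphisms induced from equivalences, and it is invertible. As $r\iota=1$, the morphism $\phi$ is a retract of $1_{C(W)}\otimes\phi$, so it is invertible too.
\end{proof}

\begin{theorem}\label{thm-primes}
Let $A$ be symmetrically idempotent in $KK$ and let $G$ be a finite group. The following are equivalent:
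\begin{enumerate}
\item $A^{\otimes G}\simeq_G A$;
\item $A^{\otimes C_p}\simeq_{C_p}A$ for every prime $p$ dividing $|G|$;
\item $A^{\otimes Z}\simeq_G A$ for every $G$-set $Z$.
\end{enumerate}
An arbitrary separable $A$ satisfies {\rm(K4)} if and only if $A^{\otimes C_p}\simeq_{C_p}A$ for all primes $p$.
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(2): Over a subgroup $C_p\subset G$, the algebra $A^{\otimes G}$ is $(A^{\otimes|G|/p})^{\otimes C_p}$. By Theorem \ref{thm-norm}, this is $KK^{C_p}$-equivalent to $A^{\otimes C_p}$.

(2)$\Rightarrow$(3): Let $E\subset G$ be nilpotent. We first show that $A^{\otimes E/H}\simeq_E A$ for all subgroups $H\subset E$, by induction on the index. If $H\ne E$, then $H$ is properly contained in its normalizer in $E$. So there is a subgroup $K\subset E$ in which $H$ is normal with $K/H\cong C_p$ for a prime $p$. Inflating the equivalence in (2) gives $A^{\otimes K/H}\simeq_K A$. By Theorem \ref{thm-norm} and induction,
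\[A^{\otimes E/H}\cong N_K^E(A^{\otimes K/H})\simeq_E N_K^E(A)=A^{\otimes E/K}\simeq_E A.\]
Decomposing $Z$ into $E$-orbits and using $A\otimes A\simeq A$, we get $A^{\otimes Z}\simeq_E A$.

Identify $A^{\otimes Z}\otimes A^{\otimes Z}$ with $(A\otimes A)^{\otimes Z}$. The flip becomes $\sigma_{A,A}^{\otimes Z}$, so Theorem \ref{thm-norm} shows that $A^{\otimes Z}$ is symmetrically idempotent in $KK^G$. So is $A$ with the trivial action. Now Proposition \ref{prop-descent} gives (3).

For the last statement, note that $A^{\otimes C_2}\simeq_{C_2}A$ already implies that $A$ is symmetrically idempotent.
\end{proof}

The $K$-theory formula in Theorem \ref{thmA} follows from (3) by descent.

\section{Equivariantly $KK$-trivial permutations}

In this section we use the UCT and the K\"unneth theorem \cite{RS} freely. In particular, every graded decomposition of the $K$-theory of an algebra in the UCT class comes from a decomposition in $KK$. Recall that, for $\fm$ of infinite type, $\Q_\fm/\Z$ is the sum of the Pr\"ufer groups $\Z/\ell^\infty$ over the primes $\ell$ dividing $\fm$. It follows that $\cL$ is closed under direct summands, and that $A_0\oplus A_1\in\cL$ implies $A_0\otimes A_1\simeq0$ and $A_i\otimes A_i\simeq A_i$.

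\begin{lemma}\label{lem-groups}
Let $A$ satisfy the UCT. Suppose that a permutation $g\neq1$ of $Z$ acts as the identity in $KK(A^{\otimes Z},A^{\otimes Z})$. Then $K_*(A)$ is a direct sum of homogeneous subgroups, consisting of at most one group $\Q_\fn$ and at most one copy of $\Z/\ell^\infty$ for each prime $\ell$. If both $\Q_\fn$ and $\Z/\ell^\infty$ occur, then $\ell^\infty$ divides $\fn$.
\end{lemma}

\begin{proof}
Let $n=|Z|$. Consider homogeneous $KK$-classes $f,f'$ with target $A$ and $h,h'$ with source $A$. We claim that
\begin{equation}\label{eq-test}
h'f=0\quad\Longrightarrow\quad(h'f')\otimes(hf)^{\otimes(n-1)}=0.
\end{equation}
Choose $z_0$ with $gz_0\ne z_0$. Let $(f_z,h_z)$ be $(f',h')$ for $z=z_0$ and $(f,h)$ otherwise. Then
\[\Big(\bigotimes_z h_z\Big)\Big(\bigotimes_z f_z\Big)=\Big(\bigotimes_z h_z\Big)\circ g\circ\Big(\bigotimes_z f_z\Big).\]
Up to sign and a permutation of factors, the right side is $\bigotimes_zh_{gz}f_z$, which contains the factor $h'f$. This proves \eqref{eq-test}. Applied to inclusions and projections, it shows that
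\begin{equation}\label{eq-summands}
X'\otimes X^{\otimes(n-1)}\simeq0\quad\text{whenever $X\oplus X'$ is a summand of $A$.}
\end{equation}

Suppose that $K_*(A)$ has a homogeneous summand $\Z/m$ with $m>1$. Then the cone $X$ of $m\colon\C\to\C$ is a summand of $A$, up to suspension. Let $u\in KK(\C,X)$ and $\partial\in KK_1(X,\C)$ be the other maps in the triangle. Apply \eqref{eq-test} to $f=u$, $f'=h=1_X$ and $h'=\partial$, composed with the inclusion and projection of the summand. We get $u^{\otimes(n-1)}\circ\partial=0$, so $u^{\otimes(n-1)}$ is divisible by $m$. On the other hand, $KK(X,X)=\Z/m$, so $u\otimes1_X$ is split injective. Hence some morphism $X^{\otimes(n-1)}\to X$ carries $u^{\otimes(n-1)}$ to the generator $u$ of $K_0(X)=\Z/m$. This is a contradiction.

An abelian group whose torsion subgroup is not divisible has a non-zero finite cyclic summand \cite[\S27]{Fuchs}. So each $K_i(A)$ is the sum of Pr\"ufer groups and a torsion-free group.

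Suppose that $f,f'\in K_*(A)$ are homogeneous and rationally independent. Realize dual functionals by classes $h,h'$ from $A$ to the universal UHF-algebra, with $hf=h'f'=1$ and $h'f=0$. This contradicts \eqref{eq-test}. The torsion-free part therefore has rank at most one, so it is $0$ or some $\Q_\fn$.

Finally, we apply \eqref{eq-summands}. Since $\mathrm{Tor}(\Z/\ell^\infty,\Z/\ell^\infty)=\Z/\ell^\infty$, no Pr\"ufer group occurs twice. If $\Q_\fn$ and $\Z/\ell^\infty$ both occur, then $\Z/\ell^\infty\otimes\Q_\fn^{\otimes(n-1)}=0$, so $\ell^\infty$ divides $\fn$.
\end{proof}

The next lemma generalizes \cite[Lemma 3.8]{KN}. We write $M_\fk$ for the UHF-algebra of type $\fk$.

\begin{lemma}\label{lem-type}
Let $G$ act non-trivially on $Z$. If $M_\fk^{\otimes Z}$ is $KK^G$-trivial, then only finitely many exponents of $\fk$ are different from $0$ and $\infty$.
\end{lemma}

\begin{proof}
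Choose $g\in G$ with $c<n=|Z|$ orbits on $Z$, and replace $G$ by $\langle g\rangle$. Write $\fk=k_1k_2\cdots$ with $k_i\in\N$. Then $K_0^G(M_\fk^{\otimes Z})$ is the inductive limit of $R_\C(G)$ under multiplication by the permutation representations $(\C^{k_i})^{\otimes Z}$. Their characters at $g$ are $k_i^c$. By assumption, this limit is isomorphic to $R_\C(G)\otimes\Q_{\fk^n}$ as an $R_\C(G)$-module.

Extend scalars along the evaluation $R_\C(G)\to\Z[\zeta]$ at $g$, where $\zeta$ is a primitive $|G|$-th root of unity. This gives $\Z[\zeta]\otimes\Q_{\fk^c}\cong\Z[\zeta]\otimes\Q_{\fk^n}$. Hence there is a non-zero homomorphism $\Q_{\fk^n}\to\Q_{\fk^c}$, and it is multiplication by a rational number $a$. If a prime divides neither the numerator nor the denominator of $a$, then its exponent $e$ in $\fk$ satisfies $ne\le ce$. So $e\in\{0,\infty\}$.
\end{proof}

\begin{theorem}\label{thm-single}
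Let $A$ satisfy the UCT and let $G$ act non-trivially on $Z$. Then $A^{\otimes Z}$ is $KK^G$-trivial if and only if $A\simeq A_0\oplus SA_1$, where $A_0\oplus A_1\in\cL$ and $A_1\otimes C_0(\R^Z)$ is $KK^G$-trivial. The last condition forces $A_1\simeq0$ if some element of $G$ acts as an odd permutation. It is automatic if $\R^Z$ is spin$^c$, in particular if $|G|$ is odd.
\end{theorem}

\begin{proof}
Suppose that $A^{\otimes Z}$ is $KK^G$-trivial, so that Lemma \ref{lem-groups} applies. Let $\fm$ be the product of $\ell^\infty$ over the primes for which $\Z/\ell^\infty$ occurs in $K_*(A)$. If $\Q_\fn$ occurs, then $A\otimes A\otimes M_\fm\simeq M_{\fn^2}$. The algebra $M_\fm^{\otimes Z}$ is $KK^G$-trivial by (K1)$\Rightarrow$(K4), and hence so is $M_{\fn^2}^{\otimes Z}$. Lemma \ref{lem-type} shows that we may take $\fn$ of infinite type without changing the isomorphism class of $\Q_\fn$.

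Let $A_0$ collect the torsion-free summand if it is even, together with the odd Pr\"ufer summands. Let $SA_1$ collect the remaining summands. Then $A\simeq A_0\oplus SA_1$ and $A_0\oplus A_1\in\cL$.

Now consider any decomposition of this kind. We have
\[(A_0\oplus SA_1)^{\otimes Z}\cong\bigoplus_{F\subset Z}A_0^{\otimes(Z\setminus F)}\otimes A_1^{\otimes F}\otimes C_0(\R^F).\]
Let $\emptyset\ne F\ne Z$. By (K1)$\Rightarrow$(K4), the summand for $F$ is equivalent over the stabilizer of $F$ to $A_0\otimes A_1\otimes C_0(\R^F)$, and hence to $0$. The orbit of $F$ contributes the algebra induced from this summand. Applying (K1)$\Rightarrow$(K4) to the two remaining terms gives
\[A^{\otimes Z}\simeq_G A_0\oplus\big(A_1\otimes C_0(\R^Z)\big).\]
If the second summand is $KK^G$-trivial, then so is $A^{\otimes Z}$. For the converse, tensor with $A_1$ to get $A_1\otimes A^{\otimes Z}\simeq_G A_1\otimes C_0(\R^Z)$.

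An odd permutation acts as $-1$ on $A_1\otimes C_0(\R^Z)$ in $KK$. Triviality then gives $2K_*(A_1)=0$, which for $A_1\in\cL$ means $A_1\simeq0$. If $\R^Z$ is spin$^c$, the equivariant Thom isomorphism \cite{Kasparov} shows that $C_0(\R^Z)$ is $KK^G$-trivial. For a group of odd order, every real representation is the sum of a trivial and a complex one, so it is spin$^c$.
\end{proof}

\section{Equivariantly non-trivial flips}

\begin{theorem}\label{thm-counter}
There is a separable $C^*$-algebra $A$ with $K_*(A)=0$ and $A\otimes A\simeq0$ such that $K_0(A^{\otimes C_p}\rtimes C_p)\otimes\Q\ne0$ for every prime $p$.
\end{theorem}

If such an $A^{\otimes C_p}$ were $KK^{C_p}$-trivial, it would be equivalent to $A^{\otimes p}\simeq0$. So this proves Theorem \ref{thmC}.

We detect non-triviality with the functor
\[F_p(B)=K_0^{C_p}(B^{\otimes C_p})\otimes_{R_\C(C_p)}\Q(\zeta_p),\]
where $R_\C(C_p)\to\Q(\zeta_p)$ evaluates characters at a generator. The field $\Q(\zeta_p)$ is a direct factor of $R_\C(C_p)\otimes\Q$. So it is flat, and $F_p(B)$ is a summand of $K_0(B^{\otimes C_p}\rtimes C_p)\otimes\Q$. The following lemma is essentially contained in \cite{Izumi,Bunke}.

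\begin{lemma}\label{lem-F}
The functor $F_p$ on $KK$ is additive and homological, and it preserves countable direct sums.
\end{lemma}

\begin{proof}
It is a functor on $KK$ by Theorem \ref{thm-norm}. The ring $R_\C(C_p)$ acts through the dimension on the equivariant $K$-theory of an algebra induced from the trivial subgroup. Such groups vanish after extending scalars to $\Q(\zeta_p)$. Since $(\bigoplus_iB_i)^{\otimes C_p}$ is the sum of $\bigoplus_iB_i^{\otimes C_p}$ and an induced algebra, $F_p$ preserves countable sums. In particular, it is additive.

Let $0\to J\to B\to B/J\to0$ be semisplit. By \cite[Proposition 3.9]{KN}, there are invariant ideals $J^{\otimes C_p}=I_p\subset\dots\subset I_0=B^{\otimes C_p}$ with
\[I_k/I_{k+1}\cong\bigoplus_{F\subset C_p,\ |F|=k}J^{\otimes F}\otimes(B/J)^{\otimes(C_p\setminus F)}.\]
For $0<k<p$ these quotients are induced. Hence $F_p(J)\to F_p(B)\to F_p(B/J)$ is exact. Every exact triangle is isomorphic to one coming from a semisplit extension, so $F_p$ is homological.
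\end{proof}

Let $\Lambda=\Z^3\rtimes\SL_3(\Z)$. For $t\ge1$, let $V_t$ be the set of elements of order $2^t$ in the Pontryagin dual of $\Z^3$. Then $|V_t|=7\cdot8^{t-1}$, and $\SL_3(\Z)$ acts transitively on $V_t$. The group $\Lambda$ acts on $H_t=\ell^2(V_t)$, with $\SL_3(\Z)$ permuting the basis and $w\in\Z^3$ multiplying $\delta_x$ by $x(w)$. Put
\[\Omega_t^k=|V_t|^{-1/2}\sum_{x\in V_t}\delta_x^{\otimes k}\in H_t^{\otimes k}.\]

\begin{lemma}\label{lem-Kazhdan}
For each $k\ge1$ there is a permutation invariant projection $q_k\in C^*(\Lambda)^{\otimes k}$ with the following property. On $H_{t_1}\otimes\dots\otimes H_{t_k}$ it is zero unless $t_1=\dots=t_k$, and on $H_t^{\otimes k}$ it is the projection onto $\C\Omega_t^k$.
\end{lemma}

\begin{proof}
Consider the subgroup
\[\Lambda_k=\Big\{(w_1,\dots,w_k)\in(\Z^3)^k\ \Big|\ \sum_i w_i=0\Big\}\rtimes\SL_3(\Z)\]
of $\Lambda^k$, with $\SL_3(\Z)$ embedded diagonally. Both $\Lambda_1=\SL_3(\Z)$ and $\Lambda$ have property (T) \cite[Example 1.7.4]{BHV}. For $k\ge2$, the set $\Lambda_k$ is a product of $k-1$ subgroups isomorphic to $\Lambda$. So its affine isometric actions on Hilbert spaces have bounded orbits, and it has property (T) as well.

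Let $q_k$ be the image of the Kazhdan projection of $\Lambda_k$. It is permutation invariant because $\Lambda_k$ is. A vector fixed by the abelian normal subgroup is supported on tuples $(x,\dots,x)$. If it is also fixed by $\SL_3(\Z)$, then it is constant on each orbit of such tuples.
\end{proof}

We call $B$ \emph{acyclic} if $K_*(B\omax D)=0$ for all separable $D$. Recall that $B\omax-$ descends to an exact functor on $KK$.

\begin{lemma}\label{lem-seed}
There is an acyclic algebra $A_0$ with $F_p(A_0)\ne0$ for all primes $p$.
\end{lemma}

\begin{proof}
Let $B\subset\prod_t\cB(H_t)$ be generated by $\Lambda$ and $I=\bigoplus_t\cB(H_t)$. Denote the coordinate maps by $\pi_t$. Let $C$ be the mapping cone of $B\to B/I$, and let $N$ be the mapping cone of the canonical inclusion $I\to C$. Since $\omax$ is exact, excision in $K$-theory shows that $N$ is acyclic. Put $A_0=N\oplus SN$.

Suppose that $F_p(A_0)=0$. Then $F_p(I)\cong F_p(C)$, so the sequence
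\[F_p(I)\to F_p(B)\to F_p(B/I)\]
is exact. The maps $\mathrm{id}\otimes\pi_{t_2}\otimes\dots\otimes\pi_{t_p}$ are jointly faithful on $(B/I)\otimes B^{\otimes(p-1)}$. Each of them kills the image of $q_p$, because for fixed $t_2,\dots,t_p$ at most one coordinate of $q_p$ is non-zero. So $q_p$ vanishes in $(B/I)^{\otimes p}$, and $[q_p]\in F_p(B)$ comes from $F_p(I)=\bigoplus_tF_p(\cB(H_t))$. But $(\pi_t)_*[q_p]=1$ in $F_p(\cB(H_t))=\Q(\zeta_p)$ for every $t$. This is a contradiction.
\end{proof}

The following counting lemma will produce the two sequences of representations.

\begin{lemma}\label{lem-paths}
Let $\cC_t$ be non-empty finite sets and $m_t$ positive integers, for $t\geq t_0$, with $\sum_tm_tm_{t+1}/|\cC_t|<1$. For each $t>t_0$, colour $\cC_{t-1}\times\cC_t$ with at most $m_t$ colours. Then there are $c^+,c^-\in\prod_t\cC_t$ such that $c_t^+\ne c_t^-$ for all $t$, while $(c_{t-1}^+,c_t^+)$ and $(c_{t-1}^-,c_t^-)$ have the same colour for all $t>t_0$.
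\end{lemma}

\begin{proof}
By compactness it suffices to treat a finite range of indices. Choose $c^+$ uniformly at random and let $\gamma$ be its sequence of colours. Then choose $c^-$ uniformly among the sequences with colours $\gamma$. We have
\[\mathbb P(c_t^+=c_t^-)=\mathbb E\sum_{x\in\cC_t}\mathbb P(c_t^+=x\mid\gamma)^2.\]
By Jensen's inequality, the right side does not decrease if we condition also on all $c_s^+$ with $s\ne t$. Once these are fixed, the two adjacent colours partition $\cC_t$ into at most $m_tm_{t+1}$ cells. Given $\gamma$ as well, $c_t^+$ is uniform on its cell. The expected reciprocal size of that cell is the number of cells divided by $|\cC_t|$. Hence $\mathbb P(c_t^+=c_t^-)\le m_tm_{t+1}/|\cC_t|$, and a union bound finishes the proof.
\end{proof}

\begin{proposition}\label{prop-step}
Let $B$ be separable and let $0\ne\xi_p\in F_p(B)$ for each prime $p$. There are a separable algebra $R$ and a class $\eta\in KK(\C,R)$ such that
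\[f=1_B\omax\eta\in KK(B,B\omax R)\]
satisfies $f\otimes f=0$ and $f_*\xi_p\ne0$ for all $p$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.}
Let $\cC_t\subset\{\pm1\}^{V_t}$ be maximal subject to $\langle c,c'\rangle\le|V_t|/2$ for distinct $c,c'\in\cC_t$. By Hoeffding's inequality, for fixed $c$ at most a fraction $e^{-|V_t|/8}$ of all sign vectors violates this bound. Thus $|\cC_t|\ge e^{|V_t|/8}$. We view the elements of $\cC_t$ as diagonal unitaries on $H_t$. Put $m_t=2^{t^2}$, and fix $t_0\geq1$ with
\[\sum_{t\ge t_0}m_tm_{t+1}/|\cC_t|<1.\]
Fix also isometries $J_t\colon H_t\to H_{t+1}$ induced by injections $V_t\to V_{t+1}$.

Let $M=\prod_{t\ge t_0}\big(\cB(H_t)\oplus\cB(H_t)\big)$, with coordinate maps $\pi_t^\pm$, and let $M_0\subset M$ be the factor with $t=t_0$. Define an endomorphism $j$ of $M$ by
\[\pi_{t_0}^\pm(j(a))=0,\qquad\pi_{t+1}^\pm(j(a))=J_t\pi_t^\pm(a)J_t^*.\]
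Suppose that $c^\pm\in\prod_{t\ge t_0}\cC_t$ satisfy $c_t^+\ne c_t^-$ for all $t$. These sequences will be chosen in Step 3. Define $u\in M$ by $\pi_t^\pm(u)=c_t^\pm$, and let $\Lambda$ act in the same way in both coordinates. Put
\[X=C^*(\Lambda,u,M_0)\subset M,\qquad Y=C^*(X,j(X))\subset M,\]
and let $i\colon X\to Y$ be the inclusion. Complete $i-j\in KK(X,Y)$ to an exact triangle, with next arrow $\theta\in KK(Y,R)$. Let $e_\pm$ be rank one projections in the two summands of $M_0$. We set
\[\eta_\pm=\theta[e_\pm]\in KK(\C,R),\qquad\eta=2\eta_+.\]

\emph{Step 2: the tensor square vanishes.}
Tensor products of the coordinate maps are jointly faithful on $Y^{\otimes k}$, so norms and spectra can be computed coordinatewise. The element $q_2(u\otimes u)q_2\in X\otimes X$ vanishes at coordinates with different $t$. At $\pi_t^\epsilon\otimes\pi_t^{\epsilon'}$ it equals $\langle c_t^\epsilon,c_t^{\epsilon'}\rangle/|V_t|$ times the projection onto $\C\Omega_t^2$. Its spectrum is therefore contained in $[-1,\frac12]\cup\{1\}$. Let $P_2$ be its spectral projection at $1$, and let $P_1=q_1\in X$.

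For $k=1,2$, the projection $P_k\in X^{\otimes k}$ is the projection onto $\C\Omega_t^k$ at the coordinates $(\pi_t^\pm)^{\otimes k}$, and it is zero at all others. Let $P_k^0\in M_0^{\otimes k}$ be its part with $t=t_0$. Since $\langle\Omega_{t+1}^k,J_t^{\otimes k}\Omega_t^k\rangle=8^{-1/2}$, we have
\[\big\|(P_k-P_k^0)-j^{\otimes k}(P_k)\big\|=\sqrt{7/8}<1.\]
Moreover, $P_k^0$ is equivalent to $e_+^{\otimes k}+e_-^{\otimes k}$ in $M_0^{\otimes k}$. Hence
\[i^{\otimes k}[P_k]-j^{\otimes k}[P_k]=[e_+]^{\otimes k}+[e_-]^{\otimes k}\quad\text{in }K_0(Y^{\otimes k}).\]
Apply $\theta^{\otimes k}$ and use $\theta i=\theta j$. We obtain $\eta_+^{\otimes k}+\eta_-^{\otimes k}=0$ for $k=1,2$. Thus $\eta_-=-\eta_+$ and $2\eta_+\otimes\eta_+=0$, so $\eta\otimes\eta=0$.

For any $R_1,R_2$, the commuting actions by multipliers give a $*$-homomorphism
\[\kappa\colon(B\otimes B)\omax(R_1\otimes R_2)\to(B\omax R_1)\otimes(B\omax R_2).\]
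It is natural in $R_1$ and $R_2$ for $*$-homomorphisms. Every $KK$-class is a composite of $*$-homomorphisms and their inverses in $KK$, so $\kappa$ is natural for $KK$-classes too. Therefore
\[f\otimes f=\kappa\circ\big(1_{B\otimes B}\omax(\eta\otimes\eta)\big)=0.\]

\emph{Step 3: the choice of $c^\pm$.}
For each $p$, choose a group homomorphism $\lambda_p\colon F_p(B)\to\R/\Z$ with $\lambda_p(2\xi_p)\ne0$. We identify $F_p(B\otimes\cB(H_t))$ with $F_p(B)$ by the Morita equivalence. Then $\pi_t^\pm$ induces a map $F_p(B\omax Y)\to F_p(B)$, which we denote by the same symbol. We will choose $c^\pm$ so that
\begin{equation}\label{eq-converge}
\sum_{t\ge t_0}\mathrm{dist}\big(\lambda_p(\pi_t^+y),\lambda_p(\pi_t^-y)\big)<\infty
\end{equation}
for all $p$ and all $y\in F_p(B\omax Y)$.

The algebra $Y$ is generated by the elements of $\Lambda$, the unitary $u$, the matrix units of $M_0$, and the images of all these under $j$. Let $\mathcal Y$ be the universal $C^*$-algebra generated by contractions indexed by this countable list. It does not depend on $c^\pm$, and it surjects onto $Y$. For $t\ge t_0+2$, the composite of this surjection with $\pi_t^\pm$ has the form $\rho_t(c_{t-1}^\pm,c_t^\pm)$. Here the representation
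\[\rho_t(c,c')\colon\mathcal Y\to\cB(H_t)\]
is defined for all $(c,c')\in\cC_{t-1}\times\cC_t$, independently of the sequences $c^\pm$.

For a $C_p$-algebra $D$, let $\widetilde D$ be its unitization. Let $U$ be a finite-dimensional representation of $C_p$ and let $P\in\widetilde D\otimes\End(U)$ be an invariant projection. We write $\langle P\rangle\in K_0^{C_p}(D)$ for $[P]$ minus the class of its scalar part. Such classes generate $K_0^{C_p}(D)$.

Put $\mathcal D_p=(B\omax\mathcal Y)^{\otimes C_p}$. For each $p$ and each isomorphism class of $U$, fix a countable dense set of invariant self-adjoint elements of $\widetilde{\mathcal D}_p\otimes\End(U)$. A \emph{test} is a tuple $(p,U,a,z)$ with $a$ in this set and $z\in\Q(\zeta_p)$. We enumerate the tests.

To define the \emph{value} of a test at $(c,c')\in\cC_{t-1}\times\cC_t$, let $a'$ be the image of $a$ under the map induced by $\rho_t(c,c')$. If $\frac12$ is not in the spectrum of $a'$, the value is
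\[\lambda_p\big(z\,\langle1_{(1/2,\infty)}(a')\rangle\big)\in\R/\Z.\]
Otherwise the value is $0$. Divide $\R/\Z$ into $2^t$ equal half-open arcs, and colour $(c,c')$ by the list of arcs that contain the values of the first $t$ tests. This uses at most $m_t$ colours. For $t=t_0+1$, use a single colour. Now choose $c^\pm$ by Lemma \ref{lem-paths}.

It suffices to verify \eqref{eq-converge} for the additive generators $y=z\langle P\rangle$ of $F_p(B\omax Y)$. The map $\mathcal D_p\to(B\omax Y)^{\otimes C_p}$ is equivariant and surjective. So there is a test $(p,U,a,z)$ for which the image of $a$ is within $\frac14$ of $P$. For $t\ge t_0+2$, the element $a'$ attached to $(c_{t-1}^\pm,c_t^\pm)$ is then within $\frac14$ of the image of $P$ under $\pi_t^\pm$. Its spectrum avoids $\frac12$, and its spectral projection has the same equivariant class as that image. The value of the test is therefore $\lambda_p(\pi_t^\pm y)$. For all large $t$, these two values lie in the same arc of length $2^{-t}$. This proves \eqref{eq-converge}.

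\emph{Step 4: the classes $\xi_p$ survive.}
By \eqref{eq-converge}, the formula
\[\phi_p(y)=\sum_{t\ge t_0}\big(\lambda_p(\pi_t^+y)-\lambda_p(\pi_t^-y)\big)\]
defines a homomorphism $\phi_p\colon F_p(B\omax Y)\to\R/\Z$. Under the Morita identifications we have $\pi_{t+1}^\pm j_*=\pi_t^\pm i_*$ and $\pi_{t_0}^\pm j_*=0$. Hence $\phi_p$ vanishes on the image of $i_*-j_*$. By Lemma \ref{lem-F}, this image is the kernel of
\[\theta_*\colon F_p(B\omax Y)\to F_p(B\omax R).\]
Put $y=(1_B\omax2[e_+])_*\xi_p$. Then $\pi_{t_0}^+y=2\xi_p$, and all other coordinates of $y$ vanish. So $\phi_p(y)=\lambda_p(2\xi_p)\ne0$, and therefore $f_*\xi_p=\theta_*y\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Take $A_0$ from Lemma \ref{lem-seed} and choose non-zero classes $\xi_p\in F_p(A_0)$. Repeated application of Proposition \ref{prop-step} gives algebras $A_{n+1}=A_n\omax R_n$ and classes $f_n\in KK(A_n,A_{n+1})$. They satisfy $f_n\otimes f_n=0$, and the image of each $\xi_p$ is non-zero at every stage. Let $A$ be the homotopy colimit of this sequence.

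Since $A_0$ is acyclic, $K_*(A_n)=0$ for all $n$, and so $K_*(A)=0$. By Lemma \ref{lem-F}, we have $F_p(A)=\varinjlim_nF_p(A_n)\ne0$. This gives $K_0(A^{\otimes C_p}\rtimes C_p)\otimes\Q\neq0$.

To compute $A\otimes A$, lift the sequence to the stable $\infty$-category $KK_{\mathrm{sep}}$ of \cite{BEL}. The tensor product is exact and preserves countable sums in each variable, so it preserves countable colimits. Thus $A\otimes A$ is the colimit of $A_m\otimes A_n$ over $\N^2$. The diagonal is cofinal, and its connecting maps $f_n\otimes f_n$ are zero. The Milnor sequence now gives $KK_*(A\otimes A,D)=0$ for all $D$. Hence $A\otimes A\simeq0$.
\end{proof}

\end{document}
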